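\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}
\title{Harnack inequalities and hypoellipticity without heat kernel bounds on compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a bi-invariant Laplacian on a compact connected metrizable group, hypoellipticity and the elliptic and parabolic Harnack inequalities are each equivalent to the heat kernel condition $t\log\mu_t(e)\to0$. We show that these equivalences fail for left-invariant Laplacians. On a countable product of special orthogonal groups we construct a Laplacian that is hypoelliptic and satisfies the elliptic Harnack inequality, although the parabolic Harnack inequality fails and the heat kernel lies in no $L^p$, $p>1$, at any time. We construct others that satisfy the parabolic Harnack inequality while $\mu_t(e)$ exceeds any prescribed rate of growth. The method also yields a symmetric Gaussian semigroup that, at every time, is neither singular nor absolutely continuous with respect to Haar measure.
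\end{abstract}

\section{Introduction}
On a compact Lie group, every left-invariant Laplacian is hypoelliptic and satisfies the Harnack inequalities. On an infinite dimensional compact group this depends on the Laplacian, and a central problem of the subject is to find what decides it. For diagonal Laplacians on the infinite torus the answer goes back to Bendikov and Berg \cite{Bendikov,Berg}. Bendikov and Saloff-Coste extended it to all bi-invariant Laplacians $L$. For these, the elliptic Harnack inequality, the parabolic Harnack inequality, and the continuity of all measures that solve $Lu=0$ in an open set are each equivalent to the property (CK$*$): the Gaussian semigroup $(\mu_t)_{t>0}$ has continuous densities, and
\[
\lim_{t\to0}t\log\mu_t(e)=0 .
\]
See \cite{invariant,survey,hypo}. For a Laplacian that is only left-invariant, (CK$*$) still implies the Harnack inequalities \cite{potential,orange}. Hou and Saloff-Coste obtained hypoellipticity for Laplacians that are form comparable to a bi-invariant one \cite{HS1}, and Harnack inequalities for sub-Laplacians whose intrinsic distance is dominated by a power of a bi-invariant distance \cite{HS2}. Both works proceed by transferring to $L$ an upper bound on $\mu_t(e)$ at least as strong as (CK$*$). To our knowledge it has remained open whether such a bound is necessary without bi-invariance, and whether the elliptic Harnack inequality then implies the parabolic one.

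We answer both questions in the negative. Our main result, Theorem \ref{main} in Section \ref{harnacksection}, produces Laplacians of two kinds on countable products of special orthogonal groups. Both kinds satisfy the elliptic Harnack inequality, and for both, every measure that solves $Lu=f$ with $f$ continuous is a continuous function. For the first kind,
\[
\mu_t\notin L^p(G)\quad\mbox{for all }t>0\mbox{ and all }p>1,
\]
and the parabolic Harnack inequality fails. Here the heat kernel is continuous away from the identity, but it has a singularity at the identity that persists for all time. For the second kind the heat kernel is continuous and the parabolic Harnack inequality holds, but
\[
\mu_t(e)\ge\Psi(t),\quad 0<t\le1,
\]
where $\Psi$ is an arbitrary non-increasing function given in advance. Thus no upper bound on $\mu_t(e)$, however weak, is necessary for any of these regularity properties. The Harnack inequalities in this paper are local and not scale invariant; for the relation between the scale invariant versions on manifolds, see \cite{Hebisch}.

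The examples are towers of Lie groups, and one step of the tower is carried out in Section \ref{fibersection}. We extend a Laplacian on a Lie group $Q$ to a product $Q\times K$ in such a way that the $K$-coordinate of the diffusion is almost exactly uniform once the $Q$-coordinate has left a prescribed neighborhood of the identity. A harmonic function then hardly depends on the new coordinate. On the other hand, the $K$-coordinate remains far from uniform as long as the $Q$-coordinate stays very close to the identity. This event is rare, but it is likely enough to make $\mu_t(e)$ as large as we wish. The idea of letting the range of one motion govern the mixing of many other coordinates, and of bounding return probabilities by confining that motion, comes from random walks on lamplighter groups \cite{Pittet,PeresRevelle}. A connected compact group cannot permute its factors, so we imitate this structure with a truncated Fock representation and a contracting coupling on Stiefel manifolds. Contracting couplings were used on $SO(n)$ in \cite{Oliveira}.

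Section \ref{examplesection} treats a second basic feature of the known theory. By Kakutani's theorem \cite{Kakutani}, a heat kernel measure of product type is either singular or absolutely continuous. A central Gaussian semigroup on a semisimple group is either singular at all times or has a continuous density at some time \cite{dichotomy}. Questions on absolute continuity are collected in \cite{problems}, and recent results on products of tori are in \cite{Zhao}. Theorem \ref{mixed} gives an explicit Laplacian on a semisimple group for which $\mu_t$ has a nonzero singular part and a nonzero absolutely continuous part for every $t>0$.

\section{Background}
We refer to \cite{invariant,HS2} for the general setting and recall what is needed for product groups. Haar measures are normalized and denoted by $\nu$. A \emph{Laplacian} on a compact connected Lie group is an operator $-\sum_{i=1}^dX_i^2$, where the left-invariant vector fields $X_i$ span the Lie algebra. Let $K_0,K_1,\dots$ be compact connected Lie groups, and put
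\[
G=\prod_{j\ge0}K_j,\qquad G_j=K_0\times\dots\times K_j,
\]
with projections $\pi_j:G\to G_j$. Functions on $G_j$ are identified with their lifts to $G$. The Bruhat space $\mathcal B(G)$ is the union of the spaces $C^\infty(G_j)$. A Laplacian $L$ on $G$ is a sequence of Laplacians $L_j$ on $G_j$ such that $L_j$ agrees with $L_{j-1}$ on $C^\infty(G_{j-1})$. Equivalently, $L=-\sum a_{ij}X_iX_j$ in a projective basis, with $(a_{ij})$ positive definite.

Write $\mu_t^{(j)}$ for the smooth heat kernel of $L_j$, so that $e^{-tL_j}f=f*\mu_t^{(j)}$. The symmetric Gaussian semigroup $(\mu_t)_{t>0}$ of $L$ is the projective limit of these measures. We use the same symbol for a measure and its density.

\begin{definition}
The semigroup satisfies (CK$\sharp$) if each $\mu_t$ has a continuous density and $\mu_t\to0$ uniformly on compact subsets of $G\setminus\{e\}$ as $t\to0$.
\end{definition}

Let $\Omega\subset G$ be open and $f\in C(\Omega)$. A signed Radon measure $u$ on $\Omega$ \emph{solves} $Lu=f$ if $\int L\varphi\,du=\int f\varphi\,d\nu$ for all $\varphi\in\mathcal B(G)$ supported in $\Omega$. A continuous solution of $Lu=0$ is called \emph{harmonic}.

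\begin{definition}
We consider the following properties of $L$.
\begin{itemize}
\item[(HY)] For every open $\Omega$ and $f\in C(\Omega)$, every signed Radon measure that solves $Lu=f$ in $\Omega$ has a continuous density.
\item[(EH)] For every connected open $\Omega$ and compact $S\subset\Omega$, there is $C$ such that $\sup_Su\le C\inf_Su$ for all harmonic $u\ge0$ in $\Omega$.
\item[(PH)] For every connected open $\Omega$, all $t_1<t_2<t_3$, and all compact sets $S_-\subset(t_1,t_2)\times\Omega$ and $S_+\subset(t_2,t_3)\times\Omega$, there is $C$ such that $\sup_{S_-}u\le C\inf_{S_+}u$ for all local weak solutions $u\ge0$ of $(\partial_t+L)u=0$ in $(t_1,t_3)\times\Omega$.
\end{itemize}
\end{definition}

In this paper hypoellipticity means (HY). The only result of the infinite dimensional theory used in the proofs of our theorems is that \emph{{\em (CK$\sharp$)} implies {\em (PH)}}; see \cite[Theorem 4.10]{potential} and \cite[Section 4]{HS2}.

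All Brownian motions have variance $2t$ in each coordinate. For a matrix, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Hilbert--Schmidt norm. For a signed measure, $\|\lambda\|_{\TV}=\sup_{|f|\le1}|\lambda(f)|$.

\section{Mixing on the fibers of an extension}
\label{fibersection}
Let $Q$ be a compact connected Lie group with a Laplacian $L_Q=-\sum_{i=1}^dX_i^2$ and heat kernel $\mu^Q_t$. Let $K$ be another compact connected Lie group, $A_1,\dots,A_d$ elements of its Lie algebra, and $D$ a Laplacian on $K$. Then
\begin{equation}\label{extension}
L=-\sum_{i=1}^d(X_i+A_i)^2+D
\end{equation}
is a Laplacian on $Q\times K$ that agrees with $L_Q$ on $C^\infty(Q)$. We call it an \emph{extension} of $L_Q$.

Let $W$ be a Brownian motion in $\R^d$, and solve from the identity the Stratonovich equations
\[
dB_t=\sum_iB_tX_i\circ dW^i_t,\qquad dk_t=\sum_ik_tA_i\circ dW^i_t .
\]
The diffusion generated by $-L$ is $(B_t,Y_t)$, where $Y$ solves the equation for $k$ with an additional independent noise corresponding to $D$. The product rule shows that, conditionally on $W$, the process $g_t=Y_tk_t^{-1}$ is a left-invariant diffusion with time dependent generator $-\Ad(k_t)D$. Let $p_t$ be the conditional density of $Y_t$ given $W$, and set
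\[
F_t=\|p_t-1\|_\infty .
\]
This is a function of $W$. It is non-increasing in $t$, because later densities are convolutions of earlier ones with probability measures.

Fix an open neighborhood $O$ of $e$ in $Q$ with $\overline O\ne Q$, and let $\tau$ be the exit time of $B$ from $O$. It is almost surely positive and finite. Write $\Av$ for integration over the variable in $K$.

\begin{lemma}\label{averaging}
Let $x\in Q$. Suppose $u$ is a smooth solution of $(\partial_t+L)u=0$ near $\R\times x\overline O\times K$ and is bounded on this set. Then for all $t\in\R$ and $y\in K$,
\[
|u(t,x,y)-\Av u(t,x)|\le\E[F_\tau]\,\sup_{\R\times x\overline O}\Av|u| .
\]
\end{lemma}
\begin{proof}
By optional stopping and conditioning on $W$,
\[
u(t,x,y)=\E\int_Ku(t-\tau,xB_\tau,yy')\,p_\tau(y')\,d\nu(y').
\]
Integrating over $y$ gives the same formula for $\Av u(t,x)$, with $1$ in place of $p_\tau$. Subtract the two formulas.
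\end{proof}

The next theorem shows that $\E[F_\tau]$ can be made small while the heat kernel at the identity is made large.

\begin{theorem}\label{step}
Given $Q$, $L_Q$ and $O$, there are an integer $n$, a constant $C$ and, for every integer $R\ge2$ and every $a\ge1$, an extension $L$ of $L_Q$ to $Q\times SO(n)^M$, where $M=R^4$, with the following properties.\\
(1) $\E[F_\tau]\to0$ as $R\to\infty$, uniformly in $a$.\\
(2) $F_t\le\exp(CR^4e^{-at})-1$ whenever $at\ge1$.\\
(3) For all $t>0$, the heat kernel of $L$ satisfies
\[
\mu^L_t(e)\ge e^{-CtR^3}\left(1+e^{-(a+3)t}\right)^{R^4}.
\]
\end{theorem}

The proof rests on two lemmas. The first reduces mixing on $SO(n)$ to the decay of solutions of a linear differential equation. The second shows that, for a suitable extension, any displacement of $B$ forces this decay.

\paragraph{Diffusions on $SO(n)$ attached to a matrix.}
Let $n\ge9N$. Write $\R^n=\R^N\oplus\R^{n-N}$, with inclusions $\iota$ and $\iota'$, and regard $SO(N)$ and $H=SO(n-N)$ as commuting subgroups of $SO(n)$. Put $E_{ij}=e_ie_j^\top-e_je_i^\top$. For a symmetric $N\times N$ matrix $\Phi\ge0$, define the left-invariant operators
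\[
\Delta_n=-\frac1{n-1}\sum_{i<j}E_{ij}^2,\qquad
\Delta_H=-\sum_{N<i<j}E_{ij}^2,
\]
\[
D_\Phi=-\frac1{n-N}\sum_{i,i'\le N<j}\Phi_{ii'}E_{ij}E_{i'j}.
\]
They commute, since $\Delta_n$ is bi-invariant and $D_\Phi$ is $\Ad(H)$-invariant. For $k\in SO(N)$, $\Ad(k)$ fixes $\Delta_n$ and $\Delta_H$ and sends $D_\Phi$ to $D_{k\Phi k^{-1}}$. On the matrix valued function $g\mapsto g\iota$ they act by
\begin{equation}\label{linear}
\Delta_n(g\iota)=g\iota,\qquad\Delta_H(g\iota)=0,\qquad D_\Phi(g\iota)=g\iota\Phi .
\end{equation}
Let $h_s$ be the heat kernel of $\Delta_n$, and $h^H_s$ the heat kernel measure of $\Delta_H$, which is carried by $H$. The first nonzero eigenvalue of $\Delta_n$ is that of the standard representation, namely $1$.

Given a continuous path $t\mapsto\Phi_t\ge0$, define contractions $T_{s,t}$, $s\le t$, by
\[
\partial_tT_{s,t}=-T_{s,t}\Phi_t,\qquad T_{s,s}=I .
\]
They also satisfy $\partial_sT_{s,t}=\Phi_sT_{s,t}$.

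\begin{lemma}\label{mixing}
Let $a,b>0$, and let $\lambda_t$ be the law at time $t$ of the diffusion started at $I$ with generator $-(D_{\Phi_t}+a\Delta_n+b\Delta_H)$. For $0=t_0<\dots<t_J=t$ put
\[
\theta=\prod_{l=1}^J\left(\|T_{t_{l-1},t_l}\|^2+\frac{8N}{n-N}\right)^{1/2}.
\]
Then
\[
\|\lambda_t-\nu\|_{\TV}\le8\sqrt N\left(1+\sqrt{\frac n{at}}\right)\theta+\|h^H_{bt}-\nu_H\|_{\TV}.
\]
\end{lemma}
\begin{proof}
Let $g_t$ be the diffusion with generator $-D_{\Phi_t}$ alone, and $\sigma_t$ its law when started at $I$. Since the three operators commute, $\lambda_t=\sigma_t*h^H_{bt}*h_{at}$. It suffices to bound $\|\sigma_t*\nu_H*h_{at}-\nu\|_{\TV}$ by the first term.

The process $U_t=g_t\iota$ lives on the Stiefel manifold of $n\times N$ matrices with $U^\top U=I$. Put $\Sigma_t=(\Phi_t/(n-N))^{1/2}$. In It\^o form,
\[
dU_t=g_t\iota'\,d\beta'_t\,\Sigma_t-U_t\Phi_t\,dt,
\]
where $\beta'$ is an $(n-N)\times N$ matrix of independent Brownian motions. Take an independent $N\times N$ matrix $\beta''$ of the same kind. Then $d\beta=g\iota'\,d\beta'+g\iota\,d\beta''$ defines an $n\times N$ matrix of independent Brownian motions, and
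\begin{equation}\label{stiefel}
dU_t=(I-U_tU_t^\top)\,d\beta_t\,\Sigma_t-U_t\Phi_t\,dt .
\end{equation}
The coefficients are locally Lipschitz, so solutions are unique pathwise and in law. We may therefore couple copies $U,U'$ with different starting points by solving (\ref{stiefel}) with the same $\beta$. Their difference $Z$ satisfies, for $s\le r$,
\[
Z_r=Z_sT_{s,r}-\int_s^r(U_vU_v^\top-U'_vU_v'^\top)\,d\beta_v\,\Sigma_vT_{v,r}.
\]
We have $|UU^\top-U'U'^\top|\le2|Z|$ and $2|\Sigma_vT_{v,r}|^2=(n-N)^{-1}\partial_v|T_{v,r}|^2$. Since $|T_{r,r}|^2=N$, the It\^o isometry gives
\[
\E|Z_r|^2\le\|T_{s,r}\|^2\,\E|Z_s|^2+\frac{4N}{n-N}\sup_{s\le v\le r}\E|Z_v|^2 .
\]
As $4N/(n-N)\le1/2$, this first shows that the supremum is at most $2\E|Z_s|^2$. Substituting this bound and iterating over the partition, we obtain
\begin{equation}\label{coupling}
\E|Z_t|\le2\sqrt N\,\theta .
\end{equation}

Now let $|f|\le1$ and $\tilde f(g)=\iint f(gyy')\,d\nu_H(y)\,h_{at}(y')\,d\nu(y')$. This function is right $H$-invariant, so it is a function of $U=g\iota$. The reverse Poincar\'e inequality for $\Delta_n$, which has non-negative curvature \cite[Section 4.7]{BGL}, gives
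\[
\sum_{i<j}|E_{ij}\tilde f|^2\le\frac{n-1}{2at}.
\]
A tangent vector $\dot U$ at $g\iota$ equals $g\xi\iota$ for a skew-symmetric $\xi$ with $\sum_{i<j}\xi_{ij}^2\le|\dot U|^2$. Hence the differential of $\tilde f$ on the Stiefel manifold has norm at most $\sqrt{n/(2at)}$.

If $|U-U'|\le1/2$, the matrices $V$ on the segment from $U$ to $U'$ have polar decompositions $V=\hat UP$ with $P\ge I/2$. Along the segment, $\hat U^\top d\hat U$ is skew-symmetric and $dP$ is symmetric, so
\[
\langle dV,d\hat U\rangle=\operatorname{tr}(d\hat U^\top d\hat U\,P)\ge\tfrac12|d\hat U|^2 .
\]
Thus $\hat U$ joins $U$ to $U'$ in the Stiefel manifold with length at most $2|U-U'|$. If $|U-U'|>1/2$ we use $|\tilde f|\le1$. In both cases
\[
|\tilde f(U)-\tilde f(U')|\le4\left(1+\sqrt{n/(at)}\right)|U-U'| .
\]
Start $U$ at $\iota$ and $U'$ from the uniform measure, which is stationary. Then $\E\tilde f(U_t)=(\sigma_t*\nu_H*h_{at})(f)$ and $\E\tilde f(U'_t)=\nu(f)$, and (\ref{coupling}) finishes the proof.
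\end{proof}

\paragraph{Definition of the extension.}
Realize $Q$ as a subgroup of some $SO(m)$ in such a way that a unit vector $z\in\R^m$ has trivial stabilizer. For instance, take a faithful orthogonal representation and let $Q$ act on matrices by left multiplication, with $z$ proportional to the identity matrix. The function
\[
\psi(x)=1-\langle x^{-1}z,z\rangle=\tfrac12|x^{-1}z-z|^2
\]
vanishes only at $e$. In the rest of this section, the positive constants $c,C$ depend only on $Q$, $L_Q$, $O$ and this realization.

Give the real polynomials in $\zeta\in\R^m$ the Fock inner product, for which the monomials $\zeta^\alpha/\sqrt{\alpha!}$ are orthonormal. For $w\in\R^m$, multiplication by $\zeta_w=\langle w,\zeta\rangle$ is adjoint to the directional derivative $\partial_w$, and $[\partial_w,\zeta_{w'}]=\langle w,w'\rangle$. For $X$ in the Lie algebra of $Q$, viewed as a skew-symmetric matrix, set
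\[
\mathsf A(X)=\sum_{i,j}X_{ij}\zeta_i\partial_j+R(\zeta_{Xz}-\partial_{Xz}),\qquad
\mathsf S(w)=\langle w,z\rangle+\frac{\zeta_w+\partial_w}{2R}.
\]
The first operator is skew-symmetric and the second is symmetric. The commutation relation and $-\langle Xz,w\rangle=\langle Xw,z\rangle$ give
\begin{equation}\label{equivariance}
[\mathsf A(X),\mathsf S(w)]=\mathsf S(Xw).
\end{equation}

Let $P_j$ be the projection onto homogeneous polynomials of degree $j$, and $P=P_0+\dots+P_6$. Identify the range of $P$ with $\R^N$, where $N=\binom{m+6}6$. On $\R^N$ define
\[
A_i=P\mathsf A(X_i)P,\qquad S(w)=P\mathsf S(w)P,\qquad\Phi=\sum_{j=0}^6R^jP_j .
\]
Take $n=65N$. Our extension is (\ref{extension}) with $K=SO(n)^M$, where $A_i\in\mathfrak{so}(N)\subset\mathfrak{so}(n)$ is placed diagonally in all $M$ factors, and $D$ is the sum of one copy of
\[
D_\Phi+a\Delta_n+R^6\Delta_H
\]
for each factor. We regard $k_t$ as an element of $SO(N)$ and put $\Phi_t=k_t\Phi k_t^{-1}$. Conditionally on $W$, the $M$ coordinates of $g_t$ are independent, and each has the law $\lambda_t$ of Lemma \ref{mixing} with $b=R^6$. Consequently
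\begin{equation}\label{tensor}
F_t\le(1+\|\lambda_t-1\|_\infty)^M-1 .
\end{equation}

\begin{lemma}\label{displacement}
There are $C_1,c>0$, independent of $R$, such that for every finite stopping time $s$ of $W$ the following holds outside an event of probability at most $2Ne^{-cR^5}$. For all $t\ge s$,
\[
|\psi(B_t)-\psi(B_s)|\ge C_1R^{-1/2}\quad\Longrightarrow\quad\|T_{s,t}\|\le1/3 .
\]
\end{lemma}
\begin{proof}
Since $\mathsf A$ and $\mathsf S$ change degrees by at most one, truncation affects (\ref{equivariance}) only in degree $6$. Precisely,
\[
[A_i,S(w)]-S(X_iw)=\Xi_i(w):=\tfrac12P_6(\partial_w\zeta_{X_iz}+\partial_{X_iz}\zeta_w)P_6 .
\]
The operator $\Xi_i(w)$ does not depend on $R$. Put $S_0(w)=S(w)-\langle w,z\rangle$. Then $\|A_i\|\le CR$ and, for $|w|=1$,
\begin{equation}\label{S0}
\|S_0(w)\|\le CR^{-1},\qquad\|\Phi^{1/2}S_0(w)\Phi^{-1/2}\|\le CR^{-1/2}.
\end{equation}

Fix a unit vector $v\in\R^N$. For $t\ge s$ define
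\[
z_t=B_t^{-1}z,\qquad u_t=\frac{k_t^{-1}T_{s,t}^\top v}{|T_{s,t}^\top v|},\qquad\gamma_t=\langle\Phi u_t,u_t\rangle .
\]
Then $|T_{s,t}^\top v|=\exp(-\int_s^t\gamma_r\,dr)$, and
\[
dz_t=-\sum_iX_iz_t\circ dW^i_t,\qquad
du_t=-\sum_iA_iu_t\circ dW^i_t-(\Phi-\gamma_t)u_t\,dt .
\]
By (\ref{S0}), the process $\xi_t=\langle S(z_t)u_t,u_t\rangle$ differs from $1-\psi(B_t)$ by at most $C/R$. As $\langle u_t,(\Phi-\gamma_t)u_t\rangle=0$, it satisfies
\[
d\xi_t=\sum_i\langle\Xi_i(z_t)u_t,u_t\rangle\circ dW^i_t-2\langle S_0(z_t)u_t,(\Phi-\gamma_t)u_t\rangle\,dt .
\]
The coefficient of $dt$ is at most $CR^{-1/2}\gamma_t$ in absolute value, by (\ref{S0}). Passing to It\^o form adds the drift
\[
\sum_i\left\langle\big([A_i,\Xi_i(z_t)]-\Xi_i(X_iz_t)\big)u_t,u_t\right\rangle,
\]
whose absolute value is at most $CR\,|(P_5+P_6)u_t|^2\le CR^{-4}\gamma_t$. The quadratic variation of the martingale part grows at rate at most $C|P_6u_t|^4\le CR^{-6}\gamma_t$.

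Stop when $\int_s^t\gamma_r\,dr$ reaches $\kappa=\log(3\sqrt N)$. The stopped martingale has quadratic variation at most $CR^{-6}$. By the exponential martingale inequality, it stays in $[-R^{-1/2},R^{-1/2}]$ outside an event of probability at most $2e^{-cR^5}$. Outside this event we have $|\psi(B_t)-\psi(B_s)|<C_1R^{-1/2}$ as long as $\int_s^t\gamma_r\,dr\le\kappa$, for a suitable $C_1$. A displacement of at least $C_1R^{-1/2}$ therefore forces $|T_{s,t}^\top v|\le1/(3\sqrt N)$. Apply this to the $N$ vectors of an orthonormal basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
(1) Increasing $a$ convolves $\lambda_t$ with a probability measure and cannot increase $F_t$. So we may take $a=1$. Choose $\ell>0$ with $\{\psi\le\ell\}\subset O$, and let $\tau'\le\tau$ be the first time that $\psi(B)=\ell$. It suffices to prove that $\E[F_{\tau'}]\to0$. The process $\psi(B)$ has bounded drift and diffusion coefficients, so
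\begin{equation}\label{exit}
\Prob(\tau'\le s)\le Ce^{-c/s}\quad(s>0),\qquad\E\,(1\wedge\tau')^{-q}\le(Cq)^q\quad(q\ge1).
\end{equation}

For large $R$, let $J=\lfloor\ell R^{1/2}/C_1\rfloor$, and let $t_l$ be the first time that $\psi(B)=l\ell/J$, for $0\le l\le J$. Let $\mathcal G$ be the event that $\tau'\ge R^{-5}$ and $\|T_{t_{l-1},t_l}\|\le1/3$ for $1\le l\le J$. By Lemma \ref{displacement} and (\ref{exit}),
\[
\Prob(\mathcal G^c)\le CR^{1/2}e^{-cR^5}.
\]

On $\mathcal G$ we have $\theta\le2^{-J}$, since $\frac19+\frac18\le\frac14$. We also have $\|h^H_{R^6\tau'}-\nu_H\|_{\TV}\le Ce^{-cR}$. Apply Lemma \ref{mixing}, conditionally on $W$, with $1/2$ in place of $a$, and then convolve with the remaining factor $h_{\tau'/2}$. Since $\|h_s\|_\infty\le C(1\wedge s)^{-n^2}$, this gives
\[
\|\lambda_{\tau'}-1\|_\infty\le CR^{5n^2}\left(R^{5/2}2^{-J}+e^{-cR}\right)\quad\mbox{on }\mathcal G .
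\]
The right side is $o(1/M)$, so $F_{\tau'}\to0$ uniformly on $\mathcal G$ by (\ref{tensor}).

For every path of $W$, $\|\lambda_{\tau'}\|_\infty\le C(1\wedge\tau')^{-n^2}$. Hence (\ref{tensor}) and (\ref{exit}) give $\E[F_{\tau'}^2]\le\exp(CM\log M)$. By the Cauchy--Schwarz inequality,
\[
\E[F_{\tau'};\mathcal G^c]\le\exp(CR^4\log R-cR^5)\longrightarrow0 .
\]

(2) For $at\ge1$ we have $\|\lambda_t-1\|_\infty\le\|h_{at}-1\|_\infty\le Ce^{-at}$. Now use (\ref{tensor}).

(3) We construct many orthonormal functions of small energy. For $x\in Q$ let $w=w(x)=R(x^{-1}z-z)$, and define vectors of $\R^N$ by
\[
\tilde v(x)=\sum_{j=0}^6\frac{\zeta_w^j}{j!},\qquad v(x)=\frac{\tilde v(x)}{|\tilde v(x)|}.
\]
Note that $|\zeta_w^j/j!|^2=|w|^{2j}/j!$, so $|\tilde v|\ge1$. Put $\tilde v'=\tilde v-\zeta_w^6/6!$. The derivative of $w$ along the vector field $X_i$ is $-X_i(w+Rz)$. Therefore the derivative of $\tilde v$ along $X_i$ is $-\zeta_{X_i(w+Rz)}\tilde v'$, while
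\[
A_i\tilde v=\left(\zeta_{X_iw}+R\zeta_{X_iz}-R\langle X_iz,w\rangle\right)\tilde v' .
\]
Adding these, we get
\[
(X_i+A_i)\tilde v=-R\langle X_iz,w\rangle\left(\tilde v-\zeta_w^6/6!\right).
\]
As $A_i$ is skew-symmetric, $(X_i+A_i)v$ is the component of $(X_i+A_i)\tilde v/|\tilde v|$ orthogonal to $v$. On the set where $|w|^2\le1/R$ it follows that
\begin{equation}\label{test}
|(X_i+A_i)v|\le CR|w|^7\le CR^{-5/2},\qquad
\langle\Phi v,v\rangle\le\sum_{j}\frac{R^j|w|^{2j}}{j!}\le3 .
\end{equation}

This set contains a Riemannian ball of radius $cR^{-3/2}$ about $e$. So it supports a smooth function $\chi$ with $\|\chi\|_2=1$ and $\|X_i\chi\|_2\le CR^{3/2}$. For $I\subset\{1,\dots,M\}$ put
\[
f_I(x,y_1,\dots,y_M)=\chi(x)\prod_{l\in I}\sqrt n\,\langle y_l\iota v(x),e_1\rangle .
\]
For $\eta\in\R^n$, the function $y\mapsto\sqrt n\langle y\eta,e_1\rangle$ on $SO(n)$ has mean zero and $L^2$ norm $|\eta|$. Hence the $f_I$ are orthonormal. By (\ref{test}) and (\ref{linear}),
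\[
\|(X_i+A_i)f_I\|_2\le CR^{3/2}+CMR^{-5/2}\le C'R^{3/2},\qquad\langle Df_I,f_I\rangle\le(a+3)|I| .
\]
Finally, by Jensen's inequality,
\[
\mu^L_t(e)=\operatorname{Tr}e^{-tL}\ge\sum_Ie^{-t\langle Lf_I,f_I\rangle}\ge e^{-CtR^3}\left(1+e^{-(a+3)t}\right)^M .\qedhere
\]
\end{proof}

\section{Harnack inequalities and hypoellipticity}
\label{harnacksection}
We now iterate Theorem \ref{step} along neighborhoods that shrink to the identity.

\begin{theorem}\label{main}
For each of (1) and (2) below, there exist a countable product $G$ of special orthogonal groups and a Laplacian $L$ on $G$ that has the properties listed there, and also the following ones. The operator $L$ satisfies {\em (HY)} and {\em (EH)}, every $\mu_t$ is absolutely continuous, and the density $\mu_t(x)$, extended by zero for $t\le0$, is continuous on $\R\times(G\setminus\{e\})$.\\
(1) For all $t>0$ and $p>1$, $\mu_t\notin L^p(G)$. The property {\em (PH)} fails.\\
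(2) The properties {\em (CK$\sharp$)} and {\em (PH)} hold, and $\mu_t(e)\ge\Psi(t)$ for $0<t\le1$. Here $\Psi:(0,1]\to(0,\infty)$ is any given non-increasing function.
\end{theorem}

\begin{proof}
\emph{Construction.} Start with any Laplacian $L_0$ on $K_0=SO(3)$. Once $K_j$ has been chosen, give it a bi-invariant Riemannian distance of diameter $2^{-j}$. On products we use the maximum of these distances, and we write $|x|$ for the distance from $x$ to $e$. Balls are connected.

Suppose $j\ge1$ and $(G_{j-1},L_{j-1})$ has been constructed. Let $O_j$ and $V_j$ be the open balls about $e$ in $G_{j-1}$ of radii $2^{-j}$ and $2^{1-j}$. By classical elliptic theory on the Lie group $G_{j-1}$, there is $C_j\ge1$ such that
\begin{itemize}
\item[(a)] $\sup_{\overline O_j}u\le C_j\int_{V_j}u\,d\nu$ for all continuous subharmonic $u\ge0$ on $V_j$;
\item[(b)] $\sup_{\overline O_j}u\le C_ju(e)$ for all harmonic $u\ge0$ on $V_j$;
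\item[(c)] $\mu_t^{(j-1)}(x)\le C_j$ for all $t>0$ and $x\notin O_j$.
\end{itemize}
Apply Theorem \ref{step} to $(G_{j-1},L_{j-1},O_j)$, and call the extension $(G_{j-1}\times K_j,L_j)$. We take $R$ so large that
\begin{equation}\label{choice}
\E[F_\tau]\le2^{-j}/C_j,
\end{equation}
and so that the following additional conditions hold. In case (1) we take $a=1$ and require
\begin{equation}\label{choice1}
\mu_j^{(j)}(e)\ge j .
\end{equation}
This holds for large $R$ by Theorem \ref{step}(3). In case (2) we take $a=\frac j2\log R$ and require
\begin{equation}\label{choice2}
\mu_{1/j}^{(j)}(e)\ge\Psi\left(\frac1{j+1}\right),\qquad F_{10/j}\le2^{-j}.
\end{equation}
These hold for large $R$, because Theorem \ref{step} gives $\log\mu_{1/j}^{(j)}(e)\ge cR^{7/2}-CR^3$ and $F_{10/j}\le e^{C/R}-1$. This defines $G$ and $L$.

\emph{Solutions of $Lu=0$.} Let $u$ be a signed Radon measure that solves $Lu=0$ in $\Omega$. The set $\Omega_j=\{x\in G_j:\pi_j^{-1}(x)\subset\Omega\}$ is open. The image $u_j$ under $\pi_j$ of the restriction of $u$ to $\pi_j^{-1}(\Omega_j)$ solves $L_ju_j=0$ in $\Omega_j$, so it is a smooth function. Averaging $u_j$ over $K_j$ gives $u_{j-1}$ on $\Omega_{j-1}$.

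Let $S\subset\Omega$ be compact. Choose $j_0\ge1$ so that the closed $2^{1-j_0}$-neighborhood $S'$ of $S$ lies in $\Omega$. For $x\in S$ and $j\ge j_0$, write $x'=\pi_{j-1}(x)$. Then $\pi_{j-1}^{-1}(x'V_j)\subset S'$. Lemma \ref{averaging} and (\ref{choice}) give
\begin{equation}\label{increment}
|u_j(x)-u_{j-1}(x)|\le\frac{2^{-j}}{C_j}\sup_{x'\overline O_j}\Av|u_j| .
\end{equation}
The function $\Av|u_j|$ is subharmonic for $L_{j-1}$, since $|u_j|$ is subharmonic for $L_j$. By (a) and left invariance, the right side of (\ref{increment}) is at most $2^{-j}|u|(S')$. Thus $u_j$ converges uniformly on compact subsets of $\Omega$. Testing against $\mathcal B(G)$ shows that the continuous limit is a density of $u$. This proves (HY) for $f=0$.

If $u\ge0$, then $\Av|u_j|=u_{j-1}$, and (b) turns (\ref{increment}) into
\[
(1-2^{-j})u_{j-1}(x)\le u_j(x)\le(1+2^{-j})u_{j-1}(x).
\]
Hence $cu_{j_0-1}\le u\le Cu_{j_0-1}$ on $S$, with absolute constants $c,C>0$. If $\Omega$ is connected, we may first enlarge $S$ to a connected compact subset of $\Omega$. The classical Harnack inequality for $u_{j_0-1}$ on $\pi_{j_0-1}(S)$ then proves (EH).

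\emph{The heat kernel away from $e$.} Extend $\mu_t^{(j)}$ by zero for $t\le0$. It is then a smooth solution of the heat equation on $\R\times(G_j\setminus\{e\})$. If $|x|>2^{1-j}$, then $|\pi_{j-1}(x)|=|x|$, so $\pi_{j-1}(x)\overline O_j$ does not meet $O_j$. Lemma \ref{averaging}, (c) and (\ref{choice}) give
\[
|\mu_t^{(j)}(x)-\mu_t^{(j-1)}(x)|\le2^{-j},\qquad t\in\R,\quad|x|>2^{1-j}.
\]
So $\mu_t^{(j)}(x)$ converges uniformly on $\R\times S$ for every compact $S\subset G\setminus\{e\}$. The limit is continuous, vanishes for $t\le0$, and is a density of $\mu_t$ on $G\setminus\{e\}$ for $t>0$. There is no atom at $e$, because the projection of $\mu_t$ to $G_0$ has none. Thus $\mu_t$ is absolutely continuous.

\emph{Solutions of $Lu=f$.} The density $\mu_1$ is symmetric. Hence $\mu_2$ dominates the continuous function $(\mu_1\wedge1)*(\mu_1\wedge1)$, which is positive at $e$. As $G$ is compact and connected, some $\mu_{2l}$ is bounded below by a positive constant. It follows that $\|\mu_t-\nu\|_{\TV}$ decays exponentially. Given $f\in C(\Omega)$ and $x\in\Omega$, choose $f_0\in C(G)$ of mean zero that agrees with $f$ near $x$. Then $u_0=\int_0^\infty f_0*\mu_t\,dt$ is continuous and solves $Lu_0=f_0$. Applying the case $f=0$ to $u-u_0$ near $x$ proves (HY).

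\emph{Case (1).} The function $t\mapsto\mu_t^{(j)}(e)$ is decreasing. By (\ref{choice1}), $\mu_t^{(j)}(e)\to\infty$ as $j\to\infty$, for every $t>0$. If $\mu_t\in L^p$ with $p>1$, then some $\mu_{lt}$ is bounded, by Young's inequality. Its averages $\mu_{lt}^{(j)}$ are then uniformly bounded, a contradiction.

The functions $\mu_t^{(j)}(x)$ are smooth positive solutions of the heat equation on $(0,\infty)\times G$. Their infimum on $S_+=\{2\}\times G$ is at most $1$, and their values on $S_-=\{(1,e)\}$ are unbounded. So (PH) fails.

\emph{Case (2).} For $t\ge10/j$, the conditional density of the $K_j$-coordinate given $W$ lies within $2^{-j}$ of $1$, by (\ref{choice2}). Therefore
\[
|\mu_t^{(j)}-\mu_t^{(j-1)}|\le2^{-j}\mu_t^{(j-1)}\quad\mbox{on }G .
\]
For each $t>0$, the sequence $\mu_t^{(j)}$ thus converges uniformly on $G$, and $\mu_t$ has a continuous density. Together with the behavior away from $e$ established above, this proves (CK$\sharp$), and (PH) follows. Finally, $\mu_t(e)=\|\mu_{t/2}\|_2^2\ge\|\mu_{t/2}^{(j)}\|_2^2=\mu_t^{(j)}(e)$. For $1/(j+1)<t\le1/j$, (\ref{choice2}) gives
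\[
\mu_t(e)\ge\mu_{1/j}^{(j)}(e)\ge\Psi\left(\frac1{j+1}\right)\ge\Psi(t).\qedhere
\]
\end{proof}

Both kinds of Laplacian have a potential theory of the classical type.

\begin{corollary}
The harmonic functions of each Laplacian in Theorem \ref{main} form a Brelot sheaf. In particular, a Laplacian on a compact group can have a Brelot harmonic sheaf although its heat kernel is unbounded at every time.
\end{corollary}
\begin{proof}
The cylinders over small balls with smooth boundary in the groups $G_j$ form a base of connected open sets. A function that is harmonic in such a cylinder and continuous on its closure satisfies the maximum principle, since its averages $u_i$ do and converge to it uniformly. The Dirichlet problem with continuous data depending on finitely many coordinates is solved on a Lie quotient. General continuous data are handled by uniform approximation. So these cylinders are regular. By (EH), an increasing sequence of harmonic functions on a connected open set either tends to $+\infty$ everywhere or converges locally uniformly, and in the latter case its limit is harmonic.
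\end{proof}

\begin{remark}
Case (1) is extremal among the $L^p$ classes, since (HY) always implies that $\mu_t$ is absolutely continuous. Indeed, the expected occupation measure of the diffusion, started at $e$ and stopped on leaving a small cylinder $\Omega$, solves $Lu=0$ in $\Omega\setminus\{e\}$ and has no atom at $e$. Under (HY) it is absolutely continuous. By left invariance and the strong Markov property, so is the resolvent. For symmetric processes this implies absolute continuity of the transition function \cite[Section 4.2]{FOT}.
\end{remark}

\begin{remark}
The construction can start from any Laplacian on any nontrivial compact connected Lie group. The orthogonal groups that it adds have unbounded dimension. We do not decide here whether the same conclusions hold on $\prod_1^\infty SU(2)$, the group of the examples in \cite{HS2}.
\end{remark}

\section{An example with singular and absolutely continuous parts}
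\label{examplesection}
In this section a single real Brownian motion $W$ governs infinitely many factors at once. One event for $W$ makes them mix, and another prevents it.

For $q\ge1$ let $p=100^q$, $N=p+1$ and $n=n_q=N^3$. Identify $\R^N$ with the symmetric tensors in $(\R^2)^{\otimes p}$. Let $r(\alpha)$ be the rotation of $\R^2$ by the angle $\alpha$, and define $A_q\in\mathfrak{so}(N)$ by $e^{\alpha A_q}=r(\alpha)^{\otimes p}$. Let $\Pi_\alpha$ be the orthogonal projection of $\R^2$ onto the line through $r(\alpha)e_2$, and put
\[
\Lambda_\alpha=\frac1p\sum_{l=1}^p\Pi_\alpha^{(l)},\qquad\Phi=(3\Lambda_0)^q,
\]
where $\Pi_\alpha^{(l)}$ acts on the $l$th tensor factor. In the notation of Lemma \ref{mixing}, choose $b_q$ with $\|h^H_{b_q/q}-\nu_H\|_{\TV}\le2^{-q}$. Let $D_q=D_\Phi+\Delta_n+b_q\Delta_H$ on $SO(n_q)$.

\begin{theorem}\label{mixed}
On $G=\prod_{q\ge1}SO(n_q)$ consider the Laplacian
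\[
L=-\Big(\sum_qA_q\Big)^2+\sum_qD_q .
\]
For every $t>0$, the singular part and the absolutely continuous part of $\mu_t$ with respect to Haar measure are both nonzero.
\end{theorem}
\begin{proof}
On each finite product, $L$ has the form (\ref{extension}) with $Q$ trivial and $d=1$. Conditionally on $W$, the coordinates $Y_t^q=g_t^qe^{W_tA_q}$ are independent. The law of $g_t^q$ is that of Lemma \ref{mixing}, with $a=1$, $b=b_q$ and $\Phi_s=(3\Lambda_{W_s})^q$. Let $\mu_t^W$ be the resulting product law of $Y_t$, so that $\mu_t=\E\mu_t^W$. We use the elementary relations
\[
0\le\Lambda_\alpha\le I,\quad\Lambda_0+\Lambda_{\pi/2}=I,\quad
\|\Lambda_\alpha-\Lambda_{\alpha'}\|\le|\alpha-\alpha'|,\quad
\|[\Lambda_\alpha,\Lambda_{\alpha'}]\|\le2/p .
\]

\emph{The singular part.} Let $\mathcal Z$ be the set of $y\in G$ for which $\|\iota^\top y_q\iota\|$ does not tend to $0$. Under Haar measure $|\iota^\top y_q\iota|^2$ has mean $N^2/n=1/N$, which is summable in $q$. Hence $\nu(\mathcal Z)=0$.

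Suppose $|W_s|\le1/2$ for $0\le s\le t$, an event of positive probability. For $v=e_1^{\otimes p}$ we have $|(\Lambda_\alpha-\sin^2\alpha)v|^2=p^{-1}\sin^2\alpha\cos^2\alpha$. Therefore
\[
|\Phi_sv|\le(3/4)^q+q3^qp^{-1/2},\qquad0\le s\le t .
\]
The right side tends to $0$ as $q\to\infty$, so $|T_{0,t}v-v|\le\int_0^t|\Phi_sv|\,ds\to0$. By (\ref{linear}), for large $q$,
\[
\E\left[\langle g^q_t\iota v,\iota v\rangle\mid W\right]=e^{-t}\langle T_{0,t}v,v\rangle\ge e^{-t}/2 .
\]
The variable on the left is at most $\|\iota^\top g_t^q\iota\|=\|\iota^\top Y_t^q\iota\|\le1$. So $\|\iota^\top Y_t^q\iota\|\ge e^{-t}/4$ with conditional probability at least $e^{-t}/4$. By conditional independence and the Borel--Cantelli lemma, $\mu_t^W(\mathcal Z)=1$. Thus $\mu_t(\mathcal Z)>0$.

\emph{The absolutely continuous part.} Divide $[0,t]$ into five equal intervals. Suppose that $W$ visits both $0$ and $\pi/2$ in the interior of each, which again has positive probability. Then there is $c>0$, depending on the path, such that in each interval $W$ spends time at least $c$ within distance $1/10$ of each of these two points.

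Let $[s,s']$ be one of the intervals, and put $\Theta_r=\int_s^r\Phi_v\,dv$. For a unit vector $u$, one of $\langle\Lambda_0u,u\rangle$ and $\langle\Lambda_{\pi/2}u,u\rangle$ is at least $1/2$. Jensen's inequality gives $\langle\Phi_vu,u\rangle\ge(3\langle\Lambda_{W_v}u,u\rangle)^q$. Hence $\Theta_{s'}\ge c(6/5)^qI$.

To compare $T_{s,s'}$ with $e^{-\Theta_{s'}}$, note that $\|[\Phi_v,\Phi_{v'}]\|\le2q^29^q/p$. Note also that
\[
\partial_re^{-\Theta_r}+e^{-\Theta_r}\Phi_r=-\int_0^1e^{-(1-\rho)\Theta_r}\,[\Phi_r,e^{-\rho\Theta_r}]\,d\rho ,
\]
and that the right side has norm at most $\|[\Phi_r,\Theta_r]\|\le2(r-s)q^29^q/p$. Duhamel's formula now gives
\[
\|T_{s,s'}\|\le\exp\left(-c(6/5)^q\right)+t^2q^2(9/100)^q=o(N^{-1/2}).
\]
For large $q$, Lemma \ref{mixing} therefore applies with $\theta\le N^{-5/2}$. The conditional law of $Y_t^q$ is then at total variation distance at most
\[
8\sqrt N\left(1+\sqrt{N^3/t}\right)N^{-5/2}+2^{-q}
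\]
from Haar measure. These bounds are summable in $q$, and each factor of $\mu_t^W$ is absolutely continuous. So $\mu_t^W$ is a limit in total variation of absolutely continuous measures, and is itself absolutely continuous. Averaging over this event shows that $\mu_t$ dominates a nonzero absolutely continuous measure.
\end{proof}

\end{document}
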